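\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\ve}[1]{\boldsymbol{#1}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\QB}{{\cal Q}_{\rm B}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cM}{{\cal M}}
\newcommand{\Pg}{\Psi_{\rm g}}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{\bf Gauge Structure of Vacuum String Field Theory\\ at All Mass Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the constraints and the gauge transformations of fluctuations of
arbitrary mass level around the D25-brane solution of vacuum string field theory.
A fluctuation is regularized as a wedge state with one boundary insertion, and all
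equations are tested against the Fock space. We prove that, on the mass shell, the
linearized equation of motion holds if and only if the insertion obeys all the
Virasoro conditions. If the insertion is off center, the constraints and the
mass-shell condition hold separately even for wave functions that are
distributions in momentum space. At the massless level this is the transversality
condition left open by Hata, Kogetsu and Teraguchi. We also extend their anomalous
gauge transformation to every level: gauge parameters whose level does not exceed
that of the field generate exactly the spurious states. The solutions modulo these
transformations form the physical state space of the open string.
\end{abstract}

\section{Introduction}

Vacuum string field theory (VSFT) \cite{RSZ1,GRSZ} is a proposal for open string
field theory at the tachyon vacuum, in which the kinetic operator $\cQ$ is made of
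ghosts alone. Its sliver solution \cite{KP,RSZ2,HK} is supposed to describe a
D25-brane. If it does, the small fluctuations around it must reproduce the masses,
the constraints and the gauge equivalences of the open string.

Let us recall what has to be reproduced. For a matter state $V$, the Kato-Ogawa
operator \cite{KO} gives
\begin{equation}
Q_{\rm B}\,c_1V=\Bigl[c_0(L_0-1)+\sum_{n\geq1}c_{-n}L_n\Bigr]c_1V ,
\label{KO}
\end{equation}
where the $L_n$ are the matter Virasoro operators. The ghost structures are
independent, so $(L_0-1)V=0$ and $L_nV=0$ hold separately. A gauge parameter
$(b_{-1}\chi_1+b_{-2}\chi_2)c_1\ket{0}$ shifts the matter state by
\begin{equation}
\delta V=L_{-1}\chi_1+L_{-2}\chi_2 .
\label{KOgauge}
\end{equation}
Since $\cQ$ contains no $L_n$, in VSFT both structures must come from the
singular nature of the solution.

Hata, Kogetsu and Teraguchi \cite{HKT} examined this question for the massless
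vector. They found $\delta\zeta_\mu\propto p_\mu$ as the product of a divergent
ghost factor and a vanishing matter factor. Their linearized equation, however,
is a single equation of the form
$A(p^2)\zeta_\mu+B(p^2)p_\mu\,p\cdot\zeta=0$. It has dipole solutions with
$p\cdot\zeta\neq0$, so transversality does not follow from it. They left this
problem and the higher levels open.

Several other partial results are known. Rastelli, Sen and Zwiebach
\cite{RSZnote} described the tachyon of \cite{HK} as an insertion at the center of
the boundary of a wide wedge state, and observed that any primary of weight one
gives a solution. Rashkov and Viswanathan \cite{RV} treated the vector in the same
way. They obtained an equation of the above form, and from it transversality for
plane waves. Okawa \cite{Okawa}, following \cite{RSZbcft}, integrated the
insertion along the boundary. He showed that the physical state conditions are
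sufficient, argued that an off-shell or non-transverse insertion violates the
equation, and noted the on-shell gauge equivalence of the vector. Redundant
oscillator modes were gauged away in \cite{Imamura,HKo}. Bonora, Maccaferri and
Prester \cite{BMP} obtained transversality around a deformed solution, the dressed
sliver, using fluctuations without definite twist parity. They analyzed the
constraints up to level three, and left the general level and the full cohomology
open. To our knowledge, neither the necessity of the Virasoro conditions nor the
quotient by gauge transformations has been established at a general level.

In this paper we settle both questions for the sliver. We use the local
insertions of \cite{RSZnote}, but allow an arbitrary matter state $V$ of level $N$
and momentum $p$, inserted at an arbitrary angle $\theta\in(0,\pi)$. The center is
$\theta=\pi/2$. We prove the following.
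\begin{itemize}
\item[(I)] For $p^2+N=1$ and any $\theta$, the linearized equation holds if and
only if $L_nV=0$ for all $n\geq1$. For $p^2+N\neq1$, every solution has the form
(\ref{KOgauge}).
\item[(II)] Let $\theta\neq\pi/2$, and let $V(p)$ be a distribution in $p$. Near
any non-zero momentum on the mass shell, the linearized equation is equivalent to
the separate equations $(L_0-1)V=0$ and $L_nV=0$ ($n\geq1$).
\item[(III)] The level $N$ fluctuations generated by gauge parameters of level at
most $N$ are exactly those of the form (\ref{KOgauge}).
\end{itemize}
The case $N=1$ of (II) is the transversality condition sought in \cite{HKT}.
Statements (I) and (III) together give the open string spectrum at all levels.

Two comments on the scope of these statements are in order. First, as in
\cite{HKT}, an equation between string fields means equality of their inner
products with every Fock space state, and the fluctuations share the ghost factor
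of the solution. Second, the bound on the level of the gauge parameter is a part
of our definition of gauge equivalence. It holds in (\ref{KOgauge}) and for the
parameter of \cite{HKT}. We shall see that it cannot be relaxed.

Sec.\ 2 defines the regularized solution and its fluctuations. In sec.\ 3 we
compute their products exactly and extract a finite dimensional wave operator.
Statements (I)--(III) are derived in sec.\ 4, and sec.\ 5 is a summary.
Appendices A--C contain the ghost calculation and the algebraic facts used in
sec.\ 4.

\section{VSFT in the wedge state regularization}

The equation of motion of VSFT is $\cQ\Psi+\Psi*\Psi=0$, with
\cite{HK,GRSZ,Oku2}
\begin{equation}
\cQ=c_0+\sum_{n\geq1}(-1)^n(c_{2n}+c_{-2n}) .
\end{equation}
The D25-brane solution is $\Psi_{\rm c}=\Pg\otimes\Xi$. Here $\Xi$ is the matter
sliver, and $\Pg$ is the Siegel gauge ghost state of \cite{HK}, which obeys
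$\Pg*\Pg=-\cQ\Pg\neq0$. The kinetic operator around the solution is
\begin{equation}
\QB A=\cQ A+\Psi_{\rm c}*A-(-1)^{|A|}A*\Psi_{\rm c} .
\end{equation}
We regularize the matter factor by a parameter $\epsilon$, and the ghost factor by
a parameter $\delta$ defined in appendix A. The limit $\delta\to0$ is always taken
first, and it matters only for the gauge parameters. All limits are taken level by
level in the Fock space. As usual, the constant produced by a $*$-product is
cancelled by the normalization of $\Psi_{\rm c}$, and we omit both. In particular,
matter surface states are multiplied by gluing, with normalized correlators.

We set $\alpha'=1$. Let $\cH_N$ be the space of matter states of level $N$ and
real momentum $p$. On it $L_0$ has the eigenvalue $h=p^2+N$. The primary and the
spurious subspaces are
\begin{equation}
\cP_N=\{V\in\cH_N\,|\,L_1V=L_2V=0\},\qquad
\cS_N=L_{-1}\cH_{N-1}+L_{-2}\cH_{N-2} .
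\end{equation}
We write $\cM_N$ for the Virasoro module generated by all states of level less
than $N$. Its level $N$ part is $\cS_N$, because $L_{-1}$ and $L_{-2}$ generate
all the $L_{-n}$.

A change of local coordinate $\rho(y)$ with $\rho(0)=0$ and $\rho'(0)>0$ acts on
states through an operator $R(\rho)$ built from the $L_{n\geq0}$ \cite{LPP}. It
satisfies $R(\rho_1\circ\rho_2)=R(\rho_1)R(\rho_2)$ and
\begin{gather}
R(ay)=a^{L_0},\qquad R\Bigl(\frac{y}{1-ay}\Bigr)=e^{aL_1},\nn\\
R\bigl(y+ay^3+O(y^4)\bigr)=1+aL_2+\cdots ,
\label{R}
\end{gather}
where the omitted terms lower the level by three or more. For $V\in\cH_N$ it
follows that
\begin{equation}
R(\rho)V=\rho'(0)^hV+\tfrac12\rho''(0)\rho'(0)^{h-2}L_1V
+(\mbox{levels}\leq N-2) .
\label{RV}
\end{equation}
An insertion of $V$ at the boundary point $\omega$ is the state
$e^{\omega L_{-1}}V$. A conformal map $G$ takes it to
\begin{equation}
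\cT[G]V=e^{G(\omega)L_{-1}}R\bigl(G(\omega+y)-G(\omega)\bigr)V .
\label{T}
\end{equation}
Since $L_{-1}$ is the derivative of the field, we have
$\cT[G]L_{-1}V=\partial_\omega\cT[G]V$.

The wedge state $\Xi_\epsilon$ \cite{RZ,RSZbcft} is defined by the correlator on a
half-infinite cylinder $z\sim z+\pi/\epsilon$. The test state is inserted at $z=0$
through the map $z=\arctan\xi$, and occupies a strip of width $\pi/2$. The
coordinate $w=-\epsilon\cot\epsilon z$ maps the cylinder to the upper half plane,
with the test state at infinity. Let $\Xi_\epsilon[V;x]$ be the wedge state with
$V$ inserted at $w=x$, in the local coordinate $w-x$. Since
$-1/w=\epsilon^{-1}\tan(\epsilon\arctan\xi)$, we have
\begin{equation}
\Xi_\epsilon[V;x]=U\,S_\epsilon\,e^{xL_{-1}}V ,
\label{wedge}
\end{equation}
where $U$ and $S_\epsilon$ are the BPZ conjugates of $R(\arctan y)$ and
$R(\epsilon^{-1}\tan\epsilon y)$. (See \cite{Schnabl} for this operator description
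of wedge states.) By (\ref{R}),
\begin{equation}
S_\epsilon=\epsilon^{L_0}S_1\epsilon^{-L_0}
=1+\tfrac13\epsilon^2L_{-2}+O(\epsilon^4) .
\label{S}
\end{equation}
Both $U$ and $S_\epsilon$ are the identity plus terms that raise the level. Hence
they are invertible, and they and their inverses preserve convergence level by
level.

We replace $\Xi$ by $\Xi_\epsilon$. For a fixed $\theta\in(0,\pi)$, we take as the
regularized fluctuation
\begin{equation}
\Phi_\epsilon[V]=\Pg\otimes\Xi_\epsilon[V;\epsilon\omega],\qquad
\omega=\cot\theta .
\label{Phi}
\end{equation}
The insertion lies at a distance $\theta/\epsilon$ from the puncture in one
direction along the boundary, and $(\pi-\theta)/\epsilon$ in the other. The limit
\begin{equation}
\Phi[V]=\lim_{\epsilon\to0}\Phi_\epsilon[V]=\Pg\otimes UV
\end{equation}
does not depend on $\theta$, which is therefore only a parameter of the regulator.

For $V=\ket{p}$ this is the tachyon of \cite{HK} in the form given in
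\cite{RSZnote}. The transformation law of the current $\partial X$ gives
\begin{equation}
U\alpha_{-k}U^{-1}=\sum_n\bigl([\xi^n](\arctan\xi)^k\bigr)\,\alpha_{-n} ,
\label{osc}
\end{equation}
where $[\xi^n]$ extracts a Taylor coefficient. For $k=1$ this is
${\bf f}^{(0)}\cdot\ve{a}^\dagger$, with ${\bf f}^{(0)}$ the zero-mode of the matrix
$K_1$ that represents $L_1+L_{-1}$. Thus $V=\zeta\cdot\alpha_{-1}\ket{p}$ gives the
vector state of \cite{Imamura,HKT}.

\section{Singular behavior in the sliver limit}

Multiplication by $\Xi_\epsilon$ adds a strip of width $\pi/\epsilon-\pi/2$ to the
cylinder. When it acts on (\ref{Phi}), the new circumference is $\pi/(r\epsilon)$,
with
\begin{equation}
r=\frac{2}{4-\epsilon} .
\end{equation}
One of the two distances between the insertion and the puncture is unchanged, and
the order of the factors decides which one. The coordinate $w=\epsilon\omega$ is
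therefore mapped to $\epsilon G_\pm(\omega)$, where
\begin{equation}
G_+(\cot\theta)=r\cot r\theta,\qquad G_-(\cot\theta)=-r\cot r(\pi-\theta) .
\label{G}
\end{equation}
Moving the scale $\epsilon$ to the left with the help of (\ref{R}) and (\ref{S}),
we get
\begin{align}
\Xi_\epsilon*\Xi_\epsilon[V;\epsilon\omega]&=U\epsilon^{L_0-h}S_r\cT[G_+]V,\nn\\
\Xi_\epsilon[V;\epsilon\omega]*\Xi_\epsilon&=U\epsilon^{L_0-h}S_r\cT[G_-]V .
\label{prod}
\end{align}
(The opposite convention for the orientation exchanges the two lines. This changes
only the sign of the commutators in sec.\ 4.) We thus have the exact expression
\begin{equation}
\QB\Phi_\epsilon[V]=\cQ\Pg\otimes U\epsilon^{L_0-h}
\Bigl\{S_1e^{\omega L_{-1}}V-S_r\bigl(\cT[G_+]+\cT[G_-]\bigr)V\Bigr\} .
\label{exact}
\end{equation}
We call $V$ a {\em solution} if (\ref{exact}) tends to zero as $\epsilon\to0$.

The level $n$ component of the braces is smooth in $p$, smooth in $r$ near
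$r=1/2$, and multiplied by $\epsilon^{n-N}$. The components with $n>N$ disappear in
the limit, while those with $n<N$ are enhanced. Each $L_1$ costs a factor
$1/\epsilon$ and each $L_{-1}$ a factor $\epsilon$, so that a term such as
$L_{-1}L_1V$ stays finite. This is the counterpart of the $\infty\times0$ terms of
\cite{HM,HKT}.

At $r=1/2$ the maps (\ref{G}) become
\begin{equation}
g_\pm(\omega)=\tfrac12\Bigl(\omega\pm\sqrt{1+\omega^2}\Bigr),\qquad
g_-=-\frac{1}{4g_+} .
\label{g}
\end{equation}
We shall need $g_+=\frac12\cot(\theta/2)$, the derivatives, and the Schwarzian
derivative:
\begin{gather}
g_+'=s_+\equiv\cos^2\frac{\theta}{2},\qquad
g_-'=s_-\equiv\sin^2\frac{\theta}{2},\nn\\
g_\pm''=\pm\tfrac12\sin^3\theta,\qquad
\{g_\pm,\omega\}=-\tfrac32\sin^4\theta .
\label{gder}
\end{gather}
For a solution, the components of the braces with $n\leq N$ must vanish at
$r=1/2$. To see this, remove $U$, multiply the level $n$ component by
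$\epsilon^{N-n}$, and take the limit. This step is equally valid when $V$ is a
distribution in $p$. Now apply $S_{1/2}^{-1}$, and let $\Pi$ be the projection onto
the levels up to $N$. Since $\Pi S_{1/2}^{-1}S_1e^{\omega L_{-1}}V=V$, every solution
obeys
\begin{equation}
\cE V\equiv V-\Pi\bigl(\cT[g_+]+\cT[g_-]\bigr)V=0 .
\label{E}
\end{equation}

If $V$ is primary, the braces have no components below level $N$, and
\begin{equation}
\lim_{\epsilon\to0}\QB\Phi_\epsilon[V]=\cQ\Pg\otimes U\cE V,\qquad
\cE V=\bigl(1-s_+^h-s_-^h\bigr)V .
\label{prim}
\end{equation}
Because $s_++s_-=1$, the function $1-s_+^h-s_-^h$ vanishes at $h=1$. Its derivative
with respect to $h$ is positive, so this zero is simple and is the only real one.
For $\theta=\pi/2$ this is the mass-shell calculation of \cite{RSZnote}.

\section{Gauge structure at arbitrary mass level}

We begin with the massless vector $V=\zeta\cdot\alpha_{-1}\ket{p}$, which shows the
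mechanism. At level one the two terms displayed in (\ref{RV}) are exact, and
(\ref{gder}) gives
\begin{align}
\cE V={}&\bigl(1-s_+^h-s_-^h\bigr)V-\bigl(s_-s_+^h+s_+s_-^h\bigr)L_{-1}L_1V\nn\\
&-\tfrac14\sin^3\theta\,\bigl(s_+^{h-2}-s_-^{h-2}\bigr)L_1V .
\label{E1}
\end{align}
Here $h=p^2+1$, $L_1V=\sqrt2\,p\cdot\zeta\ket{p}$ and
$L_{-1}\ket{p}=\sqrt2\,p\cdot\alpha_{-1}\ket{p}$. The two lines of (\ref{E1}) have
different levels, so they give two equations:
\begin{gather}
\bigl(1-s_+^{p^2+1}-s_-^{p^2+1}\bigr)\zeta_\mu
-2s_+s_-\bigl(s_+^{p^2}+s_-^{p^2}\bigr)p_\mu\,p\cdot\zeta=0 ,
\label{v1}\\
\bigl(s_+^{p^2-1}-s_-^{p^2-1}\bigr)\,p\cdot\zeta=0 .
\label{v0}
\end{gather}
At $\theta=\pi/2$ the two products in (\ref{prod}) are twist images of each other,
and (\ref{v0}) is empty. What remains is
$(1-2^{-p^2})\zeta_\mu-2^{-p^2}p_\mu\,p\cdot\zeta=0$. This agrees with \cite{RV}. It
has the form found in \cite{HKT}, where a different regulator gave a different
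coefficient for the second term.

For any other $\theta$, the prefactor in (\ref{v0}) is non-zero near $p^2=0$. Then
$p\cdot\zeta=0$ is an equation in its own right, (\ref{v1}) reduces to
$p^2\zeta_\mu=0$, and there is no dipole solution. The only other plane wave
solution is $\zeta_\mu\propto p_\mu$ at $p^2=1$, which is spurious.

Next we turn to a general level. Every term of $R(\rho)V$ other than the first one
in (\ref{RV}) lies in $\cM_N$. Therefore
\begin{equation}
\cE V\equiv\bigl(1-s_+^h-s_-^h\bigr)V\pmod{\cM_N} .
\end{equation}
For $h\neq1$, a solution must belong to $\cS_N$. This is the second half of (I).

For $h=1$ this argument says nothing, and $\cE$ mixes all the products of the
$L_{n\geq1}$. They can be separated because $g_-$ is a M\"obius transform of $g_+$.
In appendix B we use this fact to prove the following statement, for every $N$ and
$\theta$.
\begin{quote}
{\em Let $V\in\cH_N$ with $h=1$, and suppose that $\cE V\in\cP_N$. Then}
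\begin{equation}
\cE V=\sin\theta\cos\theta\,L_1V-\tfrac12\sin^2\theta\,L_{-1}L_1V .
\label{key}
\end{equation}
{\em If in addition $L_1V=0$, then $L_2V=0$.}
\end{quote}
For a solution we have $\cE V=0$, and the level $N$ part of (\ref{key}) gives
$L_{-1}L_1V=0$. For $p\neq0$ the operator $L_{-1}$ is injective (appendix C). Hence
$L_1V=0$, and then $L_2V=0$. For $p=0$ the mass-shell condition means $N=1$, where
every state is primary. Conversely, a primary with $h=1$ is a solution by
(\ref{prim}). This completes the proof of (I).

To prove (II), let $\theta\neq\pi/2$ and let $p_0\neq0$ be on the mass shell. We
identify the spaces $\cH_N$ at different momenta through the oscillator basis. By
appendix C, the dimension of $\cP_N(p)$ is constant for $p\neq0$, so $\cP_N(p)$
depends smoothly on $p$. Choose a complement ${\cal C}$ of $\cP_N(p_0)$ in $\cH_N$.
It remains a complement of $\cP_N(p)$ near $p_0$. Consider the map
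\begin{equation}
{\cal C}\longrightarrow\Bigl(\bigoplus_{n\leq N}\cH_n\Bigr)\Big/\cP_N(p)
\label{quot}
\end{equation}
induced by $\cE$. If $v\in{\cal C}$ is in its kernel at $p_0$, then
$\cE v\in\cP_N$. The level $N-1$ part of (\ref{key}) then gives $L_1v=0$, since
$\cos\theta\neq0$. Thus $v$ is primary, and so $v=0$. The map (\ref{quot}) is
therefore injective at $p_0$, and it has a smooth left inverse in a neighborhood.

Now decompose a distribution solution as $V=V_\cP+V_{\cal C}$. By (\ref{prim}),
$\cE$ preserves $\cP_N(p)$, so $V_{\cal C}$ is annihilated by (\ref{quot}). The left
inverse gives $V_{\cal C}=0$, that is, $L_nV=0$ for all $n\geq1$. The remaining
equation $(1-s_+^h-s_-^h)V=0$ is equivalent to $(L_0-1)V=0$, because the zero is
simple. The converse follows from (\ref{prim}). This proves (II): near the mass
shell, the linearized equation of VSFT imposes the same conditions as (\ref{KO}).

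Let us now study the gauge transformations. In appendix A we construct two ghost
states $\Gamma_1$ and $\Gamma_2$ of ghost number zero. Each consists of one $b$
oscillator acting on the regularized $\Pg$. As $\delta\to0$ they satisfy
\begin{alignat}{3}
\cQ\Gamma_1&\to0,&\qquad \Pg*\Gamma_1&\to\Pg,&\qquad \Gamma_1*\Pg&\to\Pg,\nn\\
\cQ\Gamma_2&\to\Pg,&\qquad \Pg*\Gamma_2&\to0,&\qquad \Gamma_2*\Pg&\to0 .
\label{Gamma}
\end{alignat}
Up to normalization, the oscillator in $\Gamma_k$ tends to
$\sum_n\bigl([\xi^n](\arctan\xi)^k\bigr)b_{-n}$. In view of (\ref{osc}) it plays the
role of $b_{-k}$, and we assign it the level $k$. For $k=1$ it is the oscillator
used in \cite{HKT}. The first line of (\ref{Gamma}) shows that it also provides,
as a limit, the ghost unit assumed in \cite{RSZbcft,Imamura}.

By a gauge parameter of level at most $N$ we mean
\begin{equation}
\Lambda=\Gamma_1\otimes\lambda_1+\Gamma_2\otimes\lambda_2 ,
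\end{equation}
where $\lambda_k$ is a finite linear combination of wedge states (\ref{wedge}) whose
insertions have level at most $N-k$. The coefficients, widths and positions may
depend on $\epsilon$. By (\ref{Gamma}),
\begin{equation}
\lim_{\delta\to0}\QB\Lambda
=\Pg\otimes\bigl(\Xi_\epsilon*\lambda_1-\lambda_1*\Xi_\epsilon+\lambda_2\bigr) .
\label{QL}
\end{equation}
We call $V\in\cH_N$ {\em pure gauge} if (\ref{QL}) tends to $\Phi[V]$ for some such
$\Lambda$. Statement (III) asserts that this happens exactly for $V\in\cS_N$.

Every matter state in (\ref{QL}) is a wedge state with an insertion of level less
than $N$. By (\ref{wedge}) all its components lie in $\cM_N$, and this property
survives the limit. The lowest component of $UV$ is $V$. Hence a pure gauge state
lies in $\cS_N$. This argument does not use the form of $\Gamma_1$ and $\Gamma_2$, so
no other ghost factor could enlarge the set of pure gauge states.

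For the converse, first let $\chi_2\in\cH_{N-2}$. We take $\lambda_1=0$ and
\begin{equation}
\lambda_2=\frac{4}{\epsilon^2}
\bigl(\Xi_\epsilon[\chi_2;0]-\Xi_{\epsilon/2}[\chi_2;0]\bigr) .
\end{equation}
By (\ref{S}), this tends to $UL_{-2}\chi_2$.

Next let $\chi_1\in\cH_{N-1}$. At $\omega=0$ the maps (\ref{G}) have opposite values
and equal derivatives,
\begin{equation}
G_\pm=\pm\gamma,\qquad G_\pm'=\beta,\qquad
\gamma=r\cot\frac{r\pi}{2},\qquad \beta=\frac{r^2}{\sin^2(r\pi/2)} .
\end{equation}
The two products of $\Xi_\epsilon$ with $\Xi_\epsilon[\chi_1;0]$ are therefore
$\Xi_{r\epsilon}[\beta^{h-1}\chi_1+\psi_\pm;\pm\epsilon\gamma]$, where the
$\epsilon$-dependent states $\psi_\pm$ have levels at most $N-2$. These terms can be
cancelled exactly by $\lambda_2$. With $Z=1/(2\epsilon\gamma\beta^{h-1})$, we take
\begin{equation}
\lambda_1=Z\,\Xi_\epsilon[\chi_1;0],\qquad
\lambda_2=-Z\bigl(\Xi_{r\epsilon}[\psi_+;\epsilon\gamma]
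-\Xi_{r\epsilon}[\psi_-;-\epsilon\gamma]\bigr) .
\end{equation}
The matter factor of (\ref{QL}) is then
\begin{equation}
US_{r\epsilon}\frac{\sinh(\epsilon\gamma L_{-1})}{\epsilon\gamma}\chi_1
\longrightarrow UL_{-1}\chi_1 .
\end{equation}
This proves (III). Thus $L_{-1}$ arises from a displacement of the insertion, and
$L_{-2}$ from a change in the width of the wedge. For $N=1$ we have $\lambda_2=0$,
and we recover the transformation of \cite{HKT}. There, a ghost oscillator of unit
size contributes a factor of order $1/\delta$, and the matter commutator a factor
of order $\epsilon$.

Combining (I) and (III), we obtain for every $N$ and $\theta$
\begin{equation}
\frac{\{\mbox{solutions}\}}{\{\mbox{pure gauge solutions}\}}=
\begin{cases}
\cP_N/(\cP_N\cap\cS_N) & (p^2=1-N)\\
0 & (p^2\neq1-N)
\end{cases} .
\label{spectrum}
\end{equation}
This is the physical state space of the open string. By the no-ghost theorem
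\cite{Brower,GT}, for $p\neq0$ it is positive definite, and its dimension is the
coefficient of $q^N$ in $\prod_{n\geq1}(1-q^n)^{-24}$. All null states are removed.
They include the states $(L_{-2}+\frac32L_{-1}^2)\chi$ with $\chi$ primary of weight
$-1$, which are null only in 26 dimensions and have no massless analogue.

Finally, we show that the level bound is needed. Let $V\in\cP_N$ with $h=1$. The
parameter $\Gamma_1\otimes\Xi_\epsilon[V;\epsilon\cot\theta']$ has level $N+1$. By
(\ref{prod}) it generates $\cos\theta'\,\Phi[V]$. Allowing one more level would
thus remove every physical state, so Fock space convergence alone does not define
a useful gauge equivalence. The bound we have adopted passes an independent test.
At finite $\epsilon$, the BPZ product of the matter factors of two on-shell
solutions is a two-point function of primaries of weight one. It is therefore a
non-zero multiple of the BPZ product of the insertions. The states orthogonal to
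all primaries are the spurious ones. Hence the on-shell solutions removed in
(\ref{spectrum}) are exactly those orthogonal to all on-shell solutions.

\section{Summary}

We have reduced the linearized equation around the sliver, for a general local
insertion, to a finite dimensional problem at each level. On the mass shell its
solutions are precisely the primaries. The loss of an independent transversality
condition is caused, in our regularization, by placing the insertion at the twist
symmetric point. At any other point the constraints and the mass-shell condition
separate, at all levels. The anomalous gauge transformation of \cite{HKT} and its
twist-even partner generate all spurious states, and the quotient is the open
string spectrum.

The structure we obtain is that of the old covariant quantization: gauge fixed
equations together with a residual equivalence. We have not constructed a
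nilpotent operator acting on the limiting states off shell, and we have not
treated fluctuations with ghost excitations. We also make no claim about the
D-brane tension. Local insertions fail to solve the equation when the test state
is itself of the sliver type \cite{RSZnote}, and the correct tension has been
obtained with integrated insertions \cite{Okawa}. It would be interesting to
extend (I)--(III) to those states.

\appendix

\section{Ghost factors of the gauge parameter}

We first collect the known facts that we use. The matrix $K_1$ has eigenvectors
$v_n(\kappa)$ with real eigenvalues $\kappa$. They are orthonormal polynomials for
a measure $d\nu$, where \cite{spec,Oku2}
\begin{equation}
\sum_{n\geq1}\frac{v_n(\kappa)}{\sqrt n}\xi^n
=\frac{1-e^{-\kappa\arctan\xi}}{\kappa},\qquad
d\nu=\frac{\kappa\,d\kappa}{2\sinh(\pi\kappa/2)} .
\label{gen}
\end{equation}
Let $E_{mn}=\sqrt n\,\delta_{mn}$. The ghost Neumann matrices are
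$Em_0(K_1)E^{-1}$ and $Em_\pm(K_1)E^{-1}$, with (see appendix A of \cite{HKT})
\begin{equation}
m_0=\frac{1}{2\cosh(\pi\kappa/2)-1},\qquad
m_\pm=\bigl(e^{\pm\pi\kappa/2}-1\bigr)m_0 .
\end{equation}
The coefficients of $\cQ$ form the vector $E{\bf u}$, where
$u_n=\cos(n\pi/2)/\sqrt n$. This vector is twist-even and
$K_1{\bf u}=(1,0,0,\cdots)$, so ${\bf u}$ is represented by the principal value of
$1/\kappa$.

Let $t(\kappa)$ be an even function, and let $\eta(\kappa)$ be smooth with compact
support not containing $\kappa=0$. We define
\begin{equation}
\Sigma_t=-\exp\bigl(\ve{c}^\dagger\cdot CEt(K_1)E^{-1}\ve{b}^\dagger\bigr)c_1\ket{0},
\qquad
b[\eta]=\sum_{n\geq1}\frac{b_{-n}}{\sqrt n}\int d\nu\,\eta\,v_n ,
\end{equation}
where $C_{mn}=(-1)^n\delta_{mn}$. The anticommutation relations give
\begin{align}
\cQ\Sigma_t&=\bigl(c_0+\ve{c}^\dagger\cdot E(1-t(K_1)){\bf u}\bigr)\Sigma_t,\nn\\
\cQ\bigl(b[\eta]\Sigma_t\bigr)&=\langle\eta\rangle\Sigma_t-b[\eta]\,\cQ\Sigma_t,
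\qquad
\langle\eta\rangle\equiv\int d\nu\,\frac{\eta(\kappa)}{\kappa} .
\label{Qb}
\end{align}
The product of two Siegel gauge states is $\cQ$ acting on their Gaussian
contraction with the non-zero mode part of the vertex \cite{Oku1}. For the above
states this is the standard squeezed state calculation \cite{HK,HKT}. Omitting the
determinant, which is common to the three products, we have
\begin{align}
\Sigma_t*\Sigma_t&=-\cQ\Sigma_{t\star t},\nn\\
\Sigma_t*\bigl(b[\eta]\Sigma_t\bigr)&=-\cQ\bigl(b[\pi_+\eta]\Sigma_{t\star t}\bigr),\nn\\
\bigl(b[\eta]\Sigma_t\bigr)*\Sigma_t&=\cQ\bigl(b[\pi_-\eta]\Sigma_{t\star t}\bigr),
\label{gprod}
\end{align}
where
\begin{gather}
\begin{pmatrix}\pi_-\\ \pi_+\end{pmatrix}
=\begin{pmatrix}1-tm_0&-tm_+\\ -tm_-&1-tm_0\end{pmatrix}^{-1}
\begin{pmatrix}m_-\\ m_+\end{pmatrix},\nn\\
t\star t=m_0+t\,(m_+\pi_-+m_-\pi_+) .
\end{gather}
Only two values of $t$ are needed. With $\Theta$ the step function, substitution
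gives
\begin{alignat}{3}
t&=e^{-\pi|\kappa|/2}:&\qquad \pi_\pm&=\Theta(\pm\kappa),&\qquad t\star t&=t,\nn\\
t&=0:&\qquad \pi_\pm&=m_\pm,&\qquad t\star t&=m_0 .
\label{cases}
\end{alignat}
The first line defines the solution $\Pg$ of \cite{HK}.

We regularize $\Pg$ by putting the modes near $\kappa=0$ in the Fock vacuum. That
is, we replace it by $\Sigma_{t_\delta}$ with
\begin{equation}
t_\delta(\kappa)=e^{-\pi|\kappa|/2}\,\Theta(|\kappa|-\delta) .
\end{equation}
The Fock components of $\Sigma_t$ and $\cQ\Sigma_t$ are polynomials in the integrals
$\int d\nu\,t\,v_mv_n$ and $\int d\nu\,t\,v_{2n}/\kappa$. Here $v_{2n}/\kappa$ is a
polynomial in $\kappa$. For $t=t_\delta$ and for $t=t_\delta\star t_\delta$, these
integrals differ by $O(\delta)$ from their unregularized values. In both cases,
therefore, $\Sigma_t\to\Pg$ and $\cQ\Sigma_t\to\cQ\Pg$. In particular, the ghost
equation of motion is recovered as $\delta\to0$.

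Now choose an even function $\eta_1\geq0$ supported in $\delta<|\kappa|<2\delta$, and
an odd function $\eta_2$ with $\kappa\eta_2\geq0$ supported in
$\delta/2<|\kappa|<\delta$. We normalize them by
$\langle\Theta(\kappa)\eta_1\rangle=\langle\eta_2\rangle=1$, and set
\begin{equation}
\Gamma_1=-b[\eta_1]\Sigma_{t_\delta},\qquad \Gamma_2=b[\eta_2]\Sigma_{t_\delta} .
\end{equation}
The normalization implies $\int d\nu\,|\eta_k|=O(\delta)$. Every coefficient of
$b[\eta_k]$ and of $b[\pi_\pm\eta_k]$ thus tends to zero, and only the term with
$\langle\eta\rangle$ in (\ref{Qb}) survives. The first line of (\ref{cases}) applies
on the support of $\eta_1$, and the second on the support of $\eta_2$, where
$m_\pm=O(\delta)$. Hence
\begin{equation}
\langle\eta_1\rangle=0,\qquad\langle\pi_\pm\eta_1\rangle=\pm1,\qquad
\langle\eta_2\rangle=1,\qquad\langle\pi_\pm\eta_2\rangle=O(\delta) .
\end{equation}
Inserting these values in (\ref{Qb}) and (\ref{gprod}) gives (\ref{Gamma}).

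Lastly, the generating function (\ref{gen}) equals
$\arctan\xi-\frac12\kappa(\arctan\xi)^2+O(\kappa^2)$. The even function $\eta_1$
selects the first term, and the odd function $\eta_2$ the second. This gives the
limiting oscillators quoted below (\ref{Gamma}).

\section{The wave operator on the mass shell}

Here we prove the statement containing (\ref{key}). Since $h=1$, the eigenvalues
of $L_0$ at momentum $p$ are integers, and they are bounded below. Let $W_\Delta$
be the eigenspace of weight $\Delta$, so that $\Pi$ projects onto $\Delta\leq1$.

We first decompose this range of weights under $L_0$ and $L_{\pm1}$. For $j\geq0$,
let $\cK_j$ be the kernel of $L_1$ in $W_{-j}$. For $q\in\cK_j$,
\begin{equation}
L_1L_{-1}^mq=m(m-1-2j)L_{-1}^{m-1}q ,
\label{sl2}
\end{equation}
and the coefficient is non-zero for $1\leq m\leq2j$. We claim that
$W_\Delta=\bigoplus_{j\geq-\Delta}L_{-1}^{j+\Delta}\cK_j$ for $\Delta\leq0$. This is
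clear at the lowest weight. If it holds for $W_{\Delta-1}$, then (\ref{sl2}) shows
that $L_1L_{-1}$ is invertible on $W_{\Delta-1}$. Hence
$W_\Delta=\cK_{-\Delta}\oplus L_{-1}W_{\Delta-1}$, which proves the claim. Likewise
$L_1^2L_{-1}^2$ is invertible on $W_{-1}$, because $j+1\leq2j$ for $j\geq1$. Thus
$W_1=(W_1\cap\ker L_1^2)\oplus L_{-1}^2W_{-1}$. Altogether,
$\bigoplus_{\Delta\leq1}W_\Delta=\bigoplus_{j\geq0}\cB_j$ with
\begin{equation}
\cB_0=\cK_0\oplus(W_1\cap\ker L_1^2),\qquad
\cB_j=\bigoplus_{m=0}^{j+1}L_{-1}^m\cK_j\quad(j\geq1) .
\end{equation}
Each $\cB_j$ is preserved by $L_0$, $L_1$ and $\Pi L_{-1}$. For $j\geq1$ and
$m\leq j+1$, the operator $L_{-1}^m$ is injective on $\cK_j$. Since
$\cP_N\subset\cB_0$, our hypothesis implies that $\cE V$ has no component in $\cB_j$
for $j\geq1$.

Let $g=g_+(\omega)>0$, and define
\begin{equation}
Y_\pm=R\bigl(g_\pm(\omega+y)-g_\pm(\omega)\bigr)V .
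\end{equation}
Then $\cT[g_+]V$ is the insertion of $Y_+$ at $g$. By (\ref{g}), $\cT[g_-]V$ is the
image of this insertion under the M\"obius map $\iota(x)=-1/(4x)$. Explicitly,
\begin{equation}
Y_-=(4g^2)^{-L_0}e^{-L_1/g}\,Y_+ .
\label{Ym}
\end{equation}
Therefore $\Pi(\cT[g_+]+\cT[g_-])V$ is obtained from $Y_+$ by an operator that
preserves each $\cB_j$.

Fix $j\geq1$, and write the $\cB_j$ component of $Y_+$ as
$\sum_{m=0}^{j+1}L_{-1}^mq_m$ with $q_m\in\cK_j$. For a function $F(x)$, put
\begin{equation}
\ell(F)=\sum_{m=0}^{j+1}F^{(m)}(g)\,q_m .
\end{equation}
The insertion of $L_{-1}^mq_m$ at $x$ is $\partial_x^m\,e^{xL_{-1}}q_m$. Since $q_m$
has weight $-j$ and is annihilated by $L_1$, its image under $\iota$ is
$\partial_x^m\bigl[(4x^2)^je^{\iota(x)L_{-1}}q_m\bigr]$. Expanding the exponentials,
we find that the $\cB_j$ component of $\cE V$ is
\begin{equation}
V^{(j)}-\sum_{n=0}^{j+1}\frac{L_{-1}^n}{n!}\,\ell(F_n),\qquad
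F_n(x)=x^n+(4x^2)^j\Bigl(-\frac{1}{4x}\Bigr)^n ,
\end{equation}
where $V^{(j)}$ is the $\cB_j$ component of $V$. This expression vanishes, and
$V^{(j)}$ has weight one. Hence
\begin{equation}
\ell(F_n)=0\quad(0\leq n\leq j),\qquad
V^{(j)}=\frac{L_{-1}^{j+1}}{(j+1)!}\,\ell(F_{j+1}) .
\label{ell}
\end{equation}
The functions $F_n$ obey the identity
\begin{equation}
F_{j+1}=\tfrac14(-1)^{j+1}F_{j-1} .
\end{equation}
It follows that $V^{(j)}=0$ for all $j\geq1$, that is, $V\in\cB_0$.

By (\ref{RV}), the components of $Y_+$ of weights one and zero are multiples of $V$
and $L_1V$. They lie in $\cB_0$. Thus $q_{j+1}=q_j=0$, and $\ell$ involves
derivatives of order at most $j-1$. Setting $2x=e^\tau$, we have
\begin{equation}
F_{j-k}=2^kx^j\bigl(e^{-k\tau}+(-1)^{j-k}e^{k\tau}\bigr) .
\end{equation}
For even $j$, the bracket is a polynomial of degree exactly $k$ in $\sinh\tau$
($k=0,\cdots,j$). For odd $j$, it is $\cosh\tau$ times a polynomial of degree
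exactly $k-1$ in $\sinh\tau$ ($k=1,\cdots,j$). In either case, (\ref{ell}) shows
that $\ell$ annihilates a fixed non-vanishing function times any polynomial in
$\sinh\tau$ of degree at most $j-1$. Since $\sinh\tau$ is a good coordinate near
$x=g$, the derivatives of order $0,\cdots,j-1$ of such functions at $g$ take
arbitrary values. Hence all the $q_m$ vanish.

We conclude that $Y_+\in\cB_0$, and by (\ref{Ym}) also $Y_-\in\cB_0$. The states
$Y_\pm$ therefore consist only of the two terms displayed in (\ref{RV}), and
(\ref{E1}) applies. Setting $h=1$ in (\ref{E1}) gives (\ref{key}).

Suppose finally that $L_1V=0$, so that $Y_+=s_+V$. We write
\begin{equation}
g_+(\omega+y)-g_+(\omega)=M\bigl(y+\sigma y^3+O(y^4)\bigr),\qquad
\sigma=\tfrac16\{g_+,\omega\}=-\tfrac14\sin^4\theta ,
\end{equation}
where $M$ is a M\"obius map with $M(0)=0$ and $M'(0)=s_+$. On one hand,
$R(M)^{-1}Y_+=V$ because $L_1V=0$. On the other hand, (\ref{R}) shows that the
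weight $-1$ component of $R(M)^{-1}Y_+$ is $\sigma L_2V$. Since $\sigma\neq0$, we
obtain $L_2V=0$.

\section{Spurious states at non-zero momentum}

We used two properties of the Fock space at $p\neq0$: $L_{-1}$ is injective, and
$\dim\cP_N(p)$ is independent of $p$. Both are standard \cite{GT,FGZ}. We recall
the argument because we need the second one off shell.

Choose light-cone directions with $p^+\neq0$. Give the oscillators $\alpha^-$,
$\alpha^+$ and $\alpha^i$ the degrees $1$, $-1$ and $0$. The part of $L_{-n}$ that is
quadratic in the oscillators has degree zero. The part of highest degree is
therefore $-\sqrt2\,p^+\alpha^-_{-n}$. This operator is injective, and so $L_{-1}$ is
injective. Next consider the states
\begin{equation}
L_{-n_1}\cdots L_{-n_k}\psi,\qquad n_1\geq\cdots\geq n_k\geq1,\quad k\geq0 ,
\end{equation}
where $\psi$ runs over the oscillator monomials without $\alpha^-$. Their parts of
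highest degree are non-zero multiples of the oscillator basis, so these states
form a basis as well. Those of level $N$ with $k\geq1$ span $\cS_N$. The
codimension of $\cS_N$ is thus the number of level $N$ monomials $\psi$, which does
not depend on $p$. Since $\cP_N$ is the orthogonal complement of $\cS_N$ for the
non-degenerate Fock inner product, $\dim\cP_N$ equals this number.

\end{document}
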